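\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The exponent $7/2$ in Grimm's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the largest $k$ for which $n+1,\dots,n+k$ can be assigned distinct prime divisors. We prove that $g(n)\gg(\log n/\log\log n)^{7/2}$. This improves on the exponent $3$ obtained by Ramachandra, Shorey and Tijdeman in 1975. The proof is elementary and effective.
\end{abstract}
\maketitle

\section{Introduction}

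Given a positive integer $n$, let $g(n)$ be the largest $k$ for which there are distinct primes $p_1,\dots,p_k$ with
\begin{equation}\label{eq:sdr}
p_i\mid n+i\qquad(1\le i\le k).
\end{equation}
Grimm \cite{Gr} conjectured that such primes exist whenever $n+1,\dots,n+k$ are all composite. Erd\H{o}s and Selfridge \cite{ES} showed that this would make the gap after a prime $p$ of size $O(\sqrt{p/\log p})$, a bound not known even on the Riemann hypothesis. Unconditional work has therefore centered on \emph{Grimm's problem}, that of estimating $g(n)$. For upper bounds and their connection with smooth numbers, see \cite{LM}. Our subject is the lower bound.

\subsection{The exponent 3}

Grimm proved that $g(n)\gg\log n/\log\log n$, and Erd\H{o}s and Selfridge removed the denominator. Linear forms in logarithms then led to a series of improvements, by Ramachandra \cite{Ra}, by Cijsouw and Tijdeman \cite{CT}, and finally by Ramachandra, Shorey and Tijdeman \cite{RST}, who obtained
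\begin{equation}\label{eq:rst}
g(n)\gg\left(\frac{\log n}{\log\log n}\right)^{3}.
\end{equation}
As far as we know, \eqref{eq:rst} has remained the best bound since 1975.

The exponent $3$ has a combinatorial explanation. If \eqref{eq:sdr} cannot be arranged, then, by Hall's theorem, some $t$ of the numbers $n+i$ are composed of fewer than $t$ primes. Unless high prime powers intervene, each of these numbers has at least about $L=\log n/\log k$ distinct prime factors. Think of the indices $i$ as points, and of the classes $-n\bmod p$ as lines. There are fewer lines than points, every point is on about $L$ lines, and two points share only a few lines. Counting pairs gives $t\gg L^2$, as in a projective plane. Since a line contains only about $k/p$ integers in $[1,k]$, one also finds that $k\gg tL$, and so $k\gg L^3$.

Two questions arise. (a) Can residue classes really form such a configuration in an interval of length about $L^3$? (b) If not, how much longer must the interval be? A line here may be a sparse subset of a progression, and this is the main difficulty in (b).

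\subsection{Results}

Our main result improves the exponent in \eqref{eq:rst}.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $c>0$ such that, for all $n\ge3$,
\[
g(n)\ge c\left(\frac{\log n}{\log\log n}\right)^{7/2}.
\]
\end{theorem}

The gain comes from the following statement about arbitrary residue classes. It answers (a) in the negative.

\begin{theorem}\label{thm:sieve}
Let $S\subset\{1,\dots,k\}$ be non-empty, let $\cP$ be a set of at most $4|S|$ primes, and let a residue class $a_p \bmod p$ be given for each $p\in\cP$. If every element of $S$ lies in at least $L\geq 1$ of these classes, then
\[
k\gg L^{7/2}.
\]
\end{theorem}

The proof counts triples $x,\ x+\alpha h,\ x+\beta h$ in $S$, with $\alpha$ and $\beta$ small. If $x\equiv a_p \pmod p$, then the class of the second point modulo $p$ determines that of the third. Cauchy--Schwarz and the larger sieve then show that $S$ has $O(|S|^2/L)$ triples of each shape. On the other hand, if $k$ is small, the lines are dense enough to supply more triples than this allows.

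\begin{corollary}\label{cor}
Let $c$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] If $n\geq 3$ and $k\le c(\log n/\log\log n)^{7/2}$, then, for every $y$, at most $\pi(y)$ of the numbers $n+1,\dots,n+k$ have all their prime factors $\le y$.
\item[(ii)] If the gap after a prime $p$ is $O((\log p)^\theta)$ for some fixed $\theta<7/2$, then Grimm's conjecture has at most finitely many exceptions.
\end{itemize}
\end{corollary}

Indeed, in (i), the primes in \eqref{eq:sdr} assigned to those numbers are distinct and at most $y$. In (ii), a run of composite numbers starting at $n+1$ has length $O((\log n)^\theta)$, which is less than $g(n)$ for large $n$.

We do not prove Grimm's conjecture, nor do we determine the order of $g(n)$. We should also note that Cram\'er's conjecture, which corresponds to $\theta=2$, was already known to suffice in (ii), by \eqref{eq:rst}.

\subsection{Relation to the previous literature}

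The use of Hall's theorem goes back to \cite{ES}, and the device of setting aside the highest power of each prime is due to Erd\H{o}s. As in \cite{CT} and \cite{RST}, we need a Diophantine estimate for the terms that are almost prime powers. Estimates of the required kind come from linear forms in logarithms of rationals close to $1$, as developed by Shorey \cite{Sh}. We claim no novelty for that step. Appendix A proves the case we need directly, by the classical method of Thue and Siegel.

The new ingredient is Theorem \ref{thm:sieve}. Its starting point, \eqref{eq:larger} below, is the second-moment computation in Gallagher's larger sieve \cite{Ga}. Comparing the prime divisors of sums with those of differences is an idea that goes back to Erd\H{o}s and Tur\'an \cite{ET}. Counting three-term patterns along lines was introduced into the Kakeya problem by Bourgain \cite{Bo} and developed by Katz and Tao \cite{KT}. Green and Ruzsa \cite{GR} connected the arithmetic form of that problem with unions of progressions having prime differences. Closely related questions occur in the converse matching problem, in which one seeks distinct multiples of given integers; see Chen and Korsky \cite{CK}. In those problems about unions, whole progressions lie in the set, whereas here we may have only a small part of each.

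\subsection{Notation}

We write $\omega(m)$ for the number of distinct prime factors of $m$, and $\ord_p m$ for the exponent of $p$ in $m$. All implied constants are absolute and effectively computable.

\section{Proof of Theorem \ref{thm:sieve}}

Let $t=|S|$. We may assume that $L$ exceeds a large absolute constant and that $k\le L^{7/2}$, as otherwise there is nothing to prove.

\subsection{Counting pairs}\label{ss:pairs}

Remove from $\cP$ all primes $p\le L$. Since $\pi(L)\le L/2$, every element of $S$ still lies in at least $L/2$ of the classes. Since $k<L^4$, a non-zero integer of absolute value at most $k$ is now divisible by at most three primes of $\cP$.

Let $m_p(b)$ be the number of elements of $S$ congruent to $b$ modulo $p$. Separating the pairs with $x=y$ from the others, we get
\begin{equation}\label{eq:larger}
\sum_{p\in\cP}\ \sum_{b \bmod p}m_p(b)^2=\sum_{x,y\in S}\big|\{p\in\cP:p\mid x-y\}\big|\le t|\cP|+3t^2\le7t^2.
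\end{equation}

Put $r_p=m_p(a_p)$, so that $\sum_{p\in\cP}r_p\ge tL/2$. Let $\cG$ be the set of $p\in\cP$ such that
\begin{equation}\label{eq:good}
r_p\ge\frac{L}{32}\qquad\text{and}\qquad p\,r_p\ge\frac{tL}{16}.
\end{equation}
The primes failing the first condition contribute at most $4t\cdot L/32=tL/8$ to $\sum r_p$. A prime satisfying the first condition has $r_p\ge2$, and hence $p<k$. By Mertens' theorem, the primes satisfying the first condition but not the second thus contribute at most
\[
\frac{tL}{16}\sum_{L<p\le L^4}\frac1p\le\frac{tL}{8}.
\]
It follows that $\sum_{p\in\cG}r_p\ge tL/4$. By the first condition in \eqref{eq:good},
\begin{equation}\label{eq:squares}
\sum_{p\in\cG}r_p^2\ge\frac{tL^2}{128}.
\end{equation}
Comparing this with \eqref{eq:larger}, we obtain
\begin{equation}\label{eq:tlarge}
t\ge L^2/896.
\end{equation}

\subsection{Triples: the upper bound}

For integers $1\le\alpha<\beta$, let $N(\alpha,\beta)$ be the number of pairs of integers $(x,h)$ with $h\ge1$ and
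\[
x,\quad x+\alpha h,\quad x+\beta h\ \in S.
\]

\begin{lemma}\label{lem:upper}
If $1\le\alpha<\beta\le L$, then $N(\alpha,\beta)\le14\,t^2/L$.
\end{lemma}

\begin{proof}
Given such a pair $(x,h)$, put $y=x+\alpha h$ and $z=x+\beta h$. The pair $(y,z)\in S^2$ determines $(x,h)$, and
\[
\beta y-\alpha z=(\beta-\alpha)x.
\]
Fix $p\in\cP$. Since $p>L$, both $\alpha$ and $\beta$ are invertible modulo $p$. Hence the congruence
\[
\beta\, b-\alpha\,\phi_p(b)\equiv(\beta-\alpha)a_p\pmod p
\]
defines a permutation $\phi_p$ of the residue classes. If $x\equiv a_p$, then $z\equiv\phi_p(y) \pmod p$. The number of pairs $(x,h)$ with $x\equiv a_p\pmod p$ is therefore at most
\[
\sum_{b\bmod p}m_p(b)\,m_p(\phi_p(b))\le\sum_{b\bmod p}m_p(b)^2,
\]
by Cauchy--Schwarz. Now sum over $p\in\cP$. Each pair $(x,h)$ is counted at least $L/2$ times, and so \eqref{eq:larger} gives $(L/2)\,N(\alpha,\beta)\le7t^2$.
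\end{proof}

\subsection{Triples: the lower bound}

A sparse subset of an interval need not contain any triple of a prescribed shape. However, it does contain many triples whose shapes are bounded in terms of its density.

\begin{lemma}\label{lem:lower}
Let $T\subset\{0,\dots,J-1\}$ have $r\ge9$ elements. There are at least $r^2/36$ quadruples of integers $(j,s,\alpha,\beta)$ with
\[
s\ge1,\qquad1\le\alpha<\beta\le\frac{9J}{r},\qquad j,\ j+\alpha s,\ j+\beta s\in T.
\]
\end{lemma}

\begin{proof}
Let $w=\lceil8J/r\rceil$. Since $r\le J$, we have $w\le9J/r$. Fix an integer $s$ with $1\le s\le J/w$. Split $\{0,\dots,J-1\}$ into residue classes modulo $s$, and cut each class into runs of $w$ consecutive terms, the last run possibly being shorter. The total number of runs is at most
\[
\frac Jw+s\le\frac{2J}{w}\le\frac r4.
\]
A run containing $m$ elements of $T$ contains at least $m-2$ triples of successive elements of $T$. Each of them has the form $j,\ j+\alpha s,\ j+\beta s$ with $1\le\alpha<\beta<w$. We thus obtain at least $r-2\cdot r/4=r/2$ quadruples with the given $s$. The number of choices for $s$ is $\lfloor J/w\rfloor\ge\lfloor r/9\rfloor\ge r/18$.
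\end{proof}

\subsection{Conclusion}

Set
\[
Q=\frac{288\,k}{tL}.
\]
By \eqref{eq:tlarge} and $k\le L^{7/2}$, we have $Q\ll L^{1/2}$. In particular, $Q\le L$.

Let $p\in\cG$. Write the integers in $[1,k]$ congruent to $a_p$ modulo $p$ as $x_p+jp$, with $0\le j<J_p$. Since $p<k$, we have $J_p\le2k/p$, and so, by \eqref{eq:good},
\[
\frac{9J_p}{r_p}\le\frac{18\,k}{p\,r_p}\le Q.
\]
Apply Lemma \ref{lem:lower} to the set of $j$ with $x_p+jp\in S$, which has $r_p\ge9$ elements. Putting $x=x_p+jp$ and $h=sp$, we get at least $r_p^2/36$ distinct quadruples $(x,h,\alpha,\beta)$ with $\beta\le Q$ and $(x,h)$ counted by $N(\alpha,\beta)$. Since $p\mid h$ and $1\le h<k$, any one quadruple arises from at most three primes $p$. By \eqref{eq:squares} and Lemma \ref{lem:upper},
\[
tL^2\ll\sum_{p\in\cG}r_p^2\le108\sum_{1\le\alpha<\beta\le Q}N(\alpha,\beta)\ll\frac{Q^2t^2}{L}\ll\frac{k^2}{L^3}.
\]
Together with \eqref{eq:tlarge}, this gives $k^2\gg tL^5\gg L^7$, which proves Theorem \ref{thm:sieve}. \qed

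\section{Proof of Theorem \ref{thm:main}}

Let $0<c\le1/128$ be an absolute constant, to be chosen at the end. Since $g(n)\ge1$ for all $n$, it is enough to show that, for $n$ large, \eqref{eq:sdr} can be arranged with
\[
k=\left\lfloor c\left(\frac{\log n}{\log\log n}\right)^{7/2}\right\rfloor.
\]
The theorem then follows on decreasing $c$. Put $V=\log n/\log k$. Since $\log k\le4\log\log n$, we have
\begin{equation}\label{eq:kV}
k\le c\,(4V)^{7/2}=128\,c\,V^{7/2}\le V^{7/2}.
\end{equation}
Suppose that \eqref{eq:sdr} cannot be arranged.

\subsection{A minimal obstruction}

Hall's theorem \cite{Ha} states that finitely many finite sets have distinct representatives unless some $t$ of them have a union with fewer than $t$ elements. Hence there is a set $S_0\subset\{1,\dots,k\}$, of size $t$, say, such that the set $\cP$ of primes dividing $\prod_{i\in S_0}(n+i)$ satisfies
\[
|\cP|<t.
\]
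Choose $S_0$ minimal with this property. Every $p\in\cP$ divides $n+i$ for at least two $i\in S_0$: otherwise we could delete the one index concerned, losing at least one prime. Thus all primes of $\cP$ are less than $k$.

Assign each $p\in\cP$ to an index $i(p)\in S_0$ at which $\ord_p(n+i)$ is largest. For $i\in S_0$, write
\[
n+i=u_i\prod_{p\,:\,i(p)=i}p^{\ord_p(n+i)}.
\]
A prime power $p^e>1$ dividing $u_i$ divides both $n+i$ and $n+i(p)$, where $i(p)\ne i$. It is therefore less than $k$, and so
\begin{equation}\label{eq:ui}
u_i\le k^{\omega(n+i)}.
\end{equation}
Since $|\cP|<t$, some index $i$ has no prime assigned to it. For that index, $n<u_i\le k^t$. By \eqref{eq:kV},
\begin{equation}\label{eq:tV}
t>V\ge k^{2/7}.
\end{equation}

\subsection{Terms that are almost prime powers}

Let $\delta=1/3000$ and
\[
S=\{i\in S_0:u_i>n^\delta\}.
\]

\begin{lemma}\label{lem:S}
We have $|S|\ge t/4$.
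\end{lemma}

\begin{proof}
Suppose not. Fewer than $t/2$ indices have two or more primes assigned to them, and an index with none belongs to $S$. Hence, for more than $t/4$ indices $i$, we have
\[
n+i=u_i\,q_i^{e_i},\qquad u_i\le n^\delta,
\]
where the $q_i$ are distinct primes less than $k$. More than $t/8$ of the $q_i$ exceed $t/8$. Their logarithms lie in $[0,\log k]$, and so two of them, say $p>q>t/8$, satisfy
\[
\log\frac pq\le\frac{\log k}{t/8-1}\le k^{-1/4}.
\]
Here we used \eqref{eq:tV} and the fact that $k$ is large. By \eqref{eq:tV} again, $q$ is large. As $q<k$, it follows that
\[
p-q\le2qk^{-1/4}\le2q^{3/4}\le q^{9/10},\qquad\text{and in particular}\qquad q\ge p^{1-\delta}.
\]

Let $v$ be the smaller of the two exponents $e_i$ belonging to $p$ and $q$. Write the two terms $n+i$ in question as $ap^v$ and $bq^v$, with $a$ and $b$ positive integers. At least one of $p^v$ and $q^v$ exceeds $n^{1-\delta}$, and so in either case
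\[
q^v>n^{1-2\delta}.
\]
For $n$ large, we deduce that $v\ge V/2\geq 2000$, that
\[
a,b\le\frac{2n}{q^v}<2n^{1/1500}\le q^{v/1000},
\]
and that $|ap^v-bq^v|<k<q^{v/2}$. This contradicts Proposition \ref{prop:pade} in the Appendix.
\end{proof}

\subsection{Conclusion}

By \eqref{eq:ui}, each $i\in S$ satisfies $\omega(n+i)>\delta V$. In other words, $i$ lies in more than $\delta V$ of the classes $-n\bmod p$, $p\in\cP$. By Lemma \ref{lem:S}, $S$ is non-empty and $|\cP|\le4|S|$. Theorem \ref{thm:sieve} now gives
\[
k\ge c_1(\delta V)^{7/2}
\]
for an absolute constant $c_1>0$. This contradicts \eqref{eq:kV} once $c$ is chosen so that $128\,c<c_1\delta^{7/2}$. \qed

\section{Concluding remarks}

The remarks in this section are informal, and are not used in the proofs.

\subsection{The critical configuration}

Up to logarithmic factors, our inequalities are all tight when there are $L^2$ points and $L^2$ primes of size $L^2$, with each line occupying $L$ of the $L^{3/2}$ places in its progression. The lines must also be nearly free of triples $x,\ x+\alpha h,\ x+\beta h$ with $\beta$ much smaller than $L^{1/2}$.

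Finite geometry contains an object with these proportions, namely the Hermitian Veronesean \cite{CTV}. Represent the points of the projective plane over $\F_{q^2}$ by Hermitian matrices of rank $1$, and project from a Hermitian matrix of rank $3$. This yields about $q^4$ points in $\mathbb{P}^7(\F_q)$. Each line of the plane becomes a set of $q^2+1$ points in a $3$-space, no three of them collinear. For $L=q^2$, each $3$-space has about $L^{3/2}$ points and the ambient space about $L^{7/2}$. This suggests that an argument going beyond $7/2$ would have to distinguish progressions of integers from subspaces over a finite field.

\subsection{Future directions}

We have no reason to think that $7/2$ is the true exponent in Theorem \ref{thm:sieve}. It is natural to ask whether the hypotheses force $k\gg_A L^A$ for every $A$. The case in which the lines are complete progressions is close to the arithmetic Kakeya problem as formulated in \cite{GR}, so this may well be difficult. Another possibility is to use more of the arithmetic of the numbers $n+i$. Once Lemma \ref{lem:S} is proved, we retain only the fact that they have many prime factors, and not that they are the products of those factors.

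\appendix
\section{Powers of two nearby integers}

Here we prove the estimate used in Lemma \ref{lem:S}. We have not tried to optimize the numerical constants. We need Siegel's lemma in the following form \cite[Lemma 2.9.1]{BG}: a system of $M$ homogeneous linear equations in $2M$ unknowns, with integer coefficients of absolute value at most $B\geq 1$, has a non-zero integer solution whose entries have absolute value at most $2MB$.

\begin{proposition}\label{prop:pade}
There is an effectively computable absolute constant $q_0$ with the following property. Let $p>q\ge q_0$ be coprime integers with $p-q\le q^{9/10}$, and let $v\ge2000$ be an integer. Then, for all positive integers $a,b\le q^{v/1000}$,
\[
|ap^v-bq^v|>q^{v/2}.
\]
\end{proposition}

\begin{proof}
Let $D=\lfloor v/8\rfloor$, so that $D\ge v/10$ and $D-100\ge v/20$. For a polynomial $f$, write $\|f\|$ for the sum of the absolute values of its coefficients, and put $f^{[h]}=f^{(h)}/h!$. The letter $C$ denotes an absolute constant, which may change from line to line.

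We first construct polynomials $A_0,\dots,A_{99}\in\Z[z]$ of degree less than $D$, not all zero, such that
\[
R=\sum_{j=0}^{99}R_j,\qquad\text{where}\quad R_j(z)=A_j(z)(1+z)^{jv},
\]
vanishes to order at least $50D$ at $z=0$. This amounts to $50D$ linear equations in $100D$ unknowns, whose coefficients are integers of absolute value at most $2^{100v}$. By Siegel's lemma, there is a solution with $\|A_j\|\le C^v$ for all $j$. By Leibniz's rule,
\begin{equation}\label{eq:leib}
R_j^{[h]}=(1+z)^{jv-h}A_{j,h},\qquad\text{where}\quad A_{j,h}=\sum_{l=0}^h\binom{jv}{h-l}(1+z)^lA_j^{[l]}.
\end{equation}
Each $A_{j,h}$ lies in $\Z[z]$, has degree less than $D$, and satisfies $\|A_{j,h}\|\le C^v$.

Suppose now that $|ap^v-bq^v|\le q^{v/2}$. Put
\[
\xi=\frac{p-q}{q},\qquad w_0=(1+\xi)^v,\qquad w=\frac ba.
\]
Then $0<\xi\le q^{-1/10}$, $w_0\le2^v$, and $|w-w_0|\le q^{-v/2}\le q^{-4D}$. For $0\le h\le D$, consider the rational number
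\[
\theta_h=\sum_{j=0}^{99}A_{j,h}(\xi)\,w^j.
\]
Replacing $w$ by $w_0$ changes this sum by at most $C^vq^{-4D}$. By \eqref{eq:leib}, it turns the sum into $(1+\xi)^hR^{[h]}(\xi)$. Now $\|R^{[h]}\|\le C^v$, and $R^{[h]}$ vanishes to order at least $49D$ at $0$. Hence
\[
|\theta_h|\le C^vq^{-4D}+C^v\xi^{49D}\le C^vq^{-4D}.
\]
On the other hand, $q^Da^{100}\theta_h$ is an integer, and $a^{100}\le q^{v/10}\le q^D$. That integer has absolute value at most $C^vq^{-2D}\le(Cq^{-1/5})^v$, which is less than $1$ if $q_0$ is large. Thus $\theta_h=0$ for $0\le h\le D$. Put
\[
\widetilde R=\sum_{j=0}^{99}(w/w_0)^jR_j.
\]
By \eqref{eq:leib}, $\widetilde R^{[h]}(\xi)=(1+\xi)^{-h}\theta_h$. Therefore $\widetilde R$ vanishes to order greater than $D$ at $\xi$.

Let $\mathcal J$ be the set of $j$ with $A_j\ne0$. The polynomials $R_j$, $j\in\mathcal J$, have distinct degrees, because $D\le v$. They are thus linearly independent, and their normalized Wronskian
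\[
\det\big(R_j^{[h]}\big)_{0\le h<|\mathcal J|,\ j\in\mathcal J}
\]
is not identically zero. By \eqref{eq:leib}, it equals an integral power of $1+z$ times
\[
W=\det\big(A_{j,h}\big)_{0\le h<|\mathcal J|,\ j\in\mathcal J}.
\]
So $W$ is a non-zero polynomial in $\Z[z]$, and $\|W\|\le C^v$ since $|\mathcal J|\le100$.

Replacing one of the $R_j$ by $\widetilde R$ multiplies the Wronskian by a non-zero constant. Every entry of the new column vanishes at $\xi$ to order at least $D-100$, and hence so does $W$. The polynomial $qz-(p-q)$ is primitive, since $p$ and $q$ are coprime. By Gauss's lemma, its $(D-100)$th power divides $W$ in $\Z[z]$. Comparing leading coefficients, we find that
\[
q^{v/20}\le q^{D-100}\le\|W\|\le C^v,
\]
which is false if $q_0$ is large enough.
\end{proof}

\begin{thebibliography}{CTV04}

\bibitem[BG06]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

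\bibitem[Bou99]{Bo} J.~Bourgain, On the dimension of Kakeya sets and related maximal inequalities, \emph{Geom. Funct. Anal.} 9 (1999), 256--282.

\bibitem[CK26]{CK} K.~Chen and S.~Korsky, Improved bounds for distinct multiples in intervals, arXiv:2607.26450.

\bibitem[CT73]{CT} P.~L. Cijsouw and R.~Tijdeman, Distinct prime factors of consecutive integers, in \emph{Diophantine Approximation and Its Applications}, Academic Press, 1973, 59--76.

\bibitem[CTV04]{CTV} B.~N. Cooperstein, J.~A. Thas and H.~Van Maldeghem, Hermitian Veroneseans over finite fields, \emph{Forum Math.} 16 (2004), 365--381.

\bibitem[ES71]{ES} P.~Erd\H{o}s and J.~L. Selfridge, Some problems on the prime factors of consecutive integers II, in \emph{Proc. Washington State Univ. Conf. Number Theory}, 1971, 13--21.

\bibitem[ET34]{ET} P.~Erd\H{o}s and P.~Tur\'an, On a problem in the elementary theory of numbers, \emph{Amer. Math. Monthly} 41 (1934), 608--611.

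\bibitem[Gal71]{Ga} P.~X. Gallagher, A larger sieve, \emph{Acta Arith.} 18 (1971), 77--81.

\bibitem[GR19]{GR} B.~Green and I.~Z. Ruzsa, On the arithmetic Kakeya conjecture of Katz and Tao, \emph{Period. Math. Hungar.} 78 (2019), 135--151.

\bibitem[Gri69]{Gr} C.~A. Grimm, A conjecture on consecutive composite numbers, \emph{Amer. Math. Monthly} 76 (1969), 1126--1128.

\bibitem[Hal35]{Ha} P.~Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem[KT99]{KT} N.~H. Katz and T.~Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} 6 (1999), 625--630.

\bibitem[LM12]{LM} S.~Laishram and M.~Ram Murty, Grimm's conjecture and smooth numbers, \emph{Michigan Math. J.} 61 (2012), 151--160.

\bibitem[Ram73]{Ra} K.~Ramachandra, Application of Baker's theory to two problems of Erd\H{o}s and Selfridge, \emph{J. Indian Math. Soc.} 37 (1973), 25--34.

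\bibitem[RST75]{RST} K.~Ramachandra, T.~N. Shorey and R.~Tijdeman, On Grimm's problem relating to factorisation of a block of consecutive integers, \emph{J. Reine Angew. Math.} 273 (1975), 109--124.

\bibitem[Sho74]{Sh} T.~N. Shorey, Linear forms in the logarithms of algebraic numbers with small coefficients I, \emph{J. Indian Math. Soc.} 38 (1974), 271--284.

\end{thebibliography}

\end{document}
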